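\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Bounded solutions to cross-diffusion systems]{A short existence proof for
bounded weak solutions to cross-diffusion systems from population dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of J\"ungel and Zamponi provides global, uniformly bounded weak solutions
to a five-parameter family of two-species cross-diffusion systems with affine
diffusivities. A short and self-contained proof of this theorem is given under the
original hypotheses. The positivity of the entropy production is read off from an
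explicit sum of squares, whose weights are products of the quantities that the
hypotheses require to be nonnegative. The solution is then obtained as the limit of
a single sequence of ordinary differential equations. No abstract existence theorem
for cross-diffusion systems is used.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}\label{sec.intro}

When the motion of one population is driven by the density gradient of another one,
the resulting parabolic system has a full diffusion matrix, and upper bounds for the
densities no longer follow from a comparison argument. J\"ungel and Zamponi
\cite[Theorem 1]{JuZa16} found explicit conditions on the diffusivities under which
a global weak solution with values in a fixed triangle exists. Their proof joins a
detailed study of a matrix-valued function on this triangle to the general existence
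theory of \cite{Jue15}. The purpose of this note is to replace both parts by short,
direct arguments.

\subsection{Setting}

Let $\Omega\subset\R^d$ ($d\ge 1$) be a bounded Lipschitz domain with outer unit
normal $\nu$. The densities $u=(u_1,u_2)^\top$ of the two species are governed by
\begin{align}
  & \pa_t u-\diver(A(u)\na u)=f(u)\quad\mbox{in }\Omega,\ t>0, \label{1.eq} \\
  & (A(u)\na u)\cdot\nu=0\quad\mbox{on }\pa\Omega,\ t>0, \qquad
  u(0)=u^0\quad\mbox{in }\Omega, \label{1.bic}
\end{align}
with real coefficients $\alpha_{ij}$, $\beta_{ij}$, $\gamma_{ij}$ in
\begin{equation}\label{1.A}
  A_{ij}(u)=\alpha_{ij}+\beta_{ij}u_1+\gamma_{ij}u_2, \quad i,j=1,2.
\end{equation}
This class contains the segregation model of Shigesada, Kawasaki, and Teramoto
\cite{SKT79}. For that model, Chen and J\"ungel \cite{ChJu04} constructed global weak
solutions in several space dimensions, without an $L^\infty$ bound.

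Bounds can be obtained by working in entropy variables, whose inverse transformation
takes values in a bounded set. This idea was used by Burger, Di Francesco,
Pietschmann, and Schlake \cite{BDPS10} and developed by J\"ungel \cite{Jue15} into the
boundedness-by-entropy method. Its application to \eqref{1.A} was carried out in
\cite{JuZa14,JuZa16}. The paper \cite{JuZa16} also treats the large-time behavior and
the uniqueness of solutions under additional assumptions; these two questions are not
considered here.

\subsection{Main result}

Let
$$
  D=\{u\in\R^2: u_1,u_2,u_3>0\}, \quad\mbox{where }u_3:=1-u_1-u_2.
$$
We abbreviate $L^2=L^2(\Omega;\R^2)$ and $H^1=H^1(\Omega;\R^2)$, write $(\cdot,\cdot)$
and $\|\cdot\|$ for the inner product and norm of square integrable functions on
$\Omega$, and set
$$
  W_T=\big\{v\in L^2(0,T;H^1):\ \pa_t v\in L^2(0,T;(H^1)')\big\}.
$$
We prove \cite[Theorem 1]{JuZa16} in the following form, in which the initial datum
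may also touch $\pa D$.

\begin{theorem}[Bounded weak solutions]\label{thm.ex}
Suppose that the coefficients in \eqref{1.A} fulfill
\begin{align}
  & \alpha_{12}=\alpha_{21}=\beta_{21}=\gamma_{12}=0, \label{1.c1} \\
  & \beta_{22}=\beta_{11}-\gamma_{21}, \quad \gamma_{11}=\gamma_{22}-\beta_{12}, \quad
  \gamma_{21}=\alpha_{22}-\alpha_{11}+\beta_{12}, \label{1.c2} \\
  & \alpha_{11},\alpha_{22}>0, \quad
  \beta_{12}<\alpha_{11}+\min\{\beta_{11},\gamma_{22}\}, \quad
  \alpha_{11}+\beta_{11}\ge 0, \quad \alpha_{22}+\gamma_{22}\ge 0. \label{1.c3}
\end{align}
Suppose further that $f_i(u)=u_ig_i(u)$ with $g_i\in C^0(\overline D)$ and that, for
some $\delta>0$, we have $g_i(u)\le 0$ whenever $u\in D$ and $u_3<\delta$ $(i=1,2)$.
Then, for every measurable $u^0:\Omega\to\overline D$, problem
\eqref{1.eq}-\eqref{1.bic} has a global weak solution $u$ with $u(t)\in\overline D$
a.e.\ in $\Omega$ for all $t\ge 0$. More precisely,
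$u\in C^0([0,\infty);L^2)$, $u(0)=u^0$, and for all $T>0$, it holds that $u\in W_T$ and
\begin{equation}\label{1.weak}
  \int_0^T\big(\langle\pa_t u,\phi\rangle+(A(u)\na u,\na\phi)\big)dt
  =\int_0^T(f(u),\phi)dt \quad\mbox{for all }\phi\in L^2(0,T;H^1).
\end{equation}
\end{theorem}

As in \cite{BDPS10,Jue15,JuZa16}, we work with the entropy density
\begin{equation}\label{1.h}
  h(u)=\sum_{i=1}^3u_i\log u_i, \quad u\in D.
\end{equation}
The proof has an algebraic and an analytic part.

The algebraic part is the uniform positive definiteness of $h''(u)A(u)$. In
\cite[Lemmas 5 and 6]{JuZa16}, it is derived from the strong maximum principle for two
auxiliary polynomials, a discussion of degenerate cases, a study of $\det A$ on
$\pa D$ and along a direction of concavity, and a perturbation of the parameters. We
observe that \eqref{1.c3} prescribes the signs of six numbers $p_i$, $q_j$
$(i,j=1,2,3)$ with $\sum_ip_i=\sum_jq_j=:\sigma$, and that
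\begin{equation}\label{1.sos}
  z^\top h''(u)A(u)z=\frac1\sigma\sum_{i,j=1}^3p_iq_j(P_i+Q_j),
\end{equation}
where each $P_i+Q_j$ is a sum of squares that does not depend on the parameters. This
gives the estimate at once, with an explicit constant.

We have not found identity \eqref{1.sos} in the literature. The barycentric form of
$A(u)$ from which we start appears in \cite[Section 3 and Appendix]{JuZa16}, where it
serves other purposes. The fluxes in our computation are nonsymmetric versions of the
exchange fluxes $K_{ij}(u_j\na u_i-u_i\na u_j)$ studied by Bakhta and Ehrlacher
\cite{BaEh18}. There is also a general criterion by which a symmetric matrix $h''A$ is
positive definite if the eigenvalues of $A$ have positive real parts
\cite{ChJu21,CJZ26}. It leaves both the eigenvalue condition and the uniformity in $u$
to be verified, and we do not need it.

For the analytic part, \cite{JuZa16} quotes \cite[Theorem 2]{Jue15}, whose proof
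requires an implicit time discretization, an elliptic regularization of high order,
the Leray--Schauder theorem, and a discrete compactness lemma. We use instead a Galerkin
method for the entropy variable $w=h'(u)$, with $\pa_tu$ replaced by
$\pa_t(u+\eps w)$. Regularizations of this kind are known: see Mucha, Pokorn\'y, and
Zatorska \cite{MPZ13} for reacting mixtures, and Braukhoff, Huber, and J\"ungel
\cite{BHJ24}, who use $u+\eps L^*Lw$ with an operator $L$ of high order. A space-time
Galerkin method in entropy variables is analyzed in \cite{BPS22}. Here, we take for
$\eps$ the reciprocal of the largest eigenvalue of $1-\Delta$ on the Galerkin space.
Then only one limit has to be performed, and the classical Aubin--Lions lemma applies
directly.

The proof occupies Section \ref{sec.proof}. Two pointwise inequalities are derived in
Sections \ref{sec.A} and \ref{sec.f}, the approximate solutions are constructed in
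Section \ref{sec.gal}, and their limit is taken in Section \ref{sec.lim}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.ex}}\label{sec.proof}

The function \eqref{1.h} is strictly convex and satisfies $-\log 3\le h\le 0$. Its
gradient $h'(u)=(\log(u_1/u_3),\log(u_2/u_3))^\top$ maps $D$ onto $\R^2$, and the
inverse mapping is the gradient $\psi':\R^2\to D$ of
$$
  \psi(w)=\log(1+e^{w_1}+e^{w_2}).
$$
For $u=\psi'(w)$, the matrix $\psi''(w)=h''(u)^{-1}$ is positive definite and has the
bounded entries $u_i\delta_{ij}-u_iu_j$.

\subsection{Estimate of the diffusion term}\label{sec.A}

\begin{lemma}\label{lem.HA}
Under conditions \eqref{1.c1}-\eqref{1.c3}, there is a constant $c_A>0$ such that
$$
  z^\top h''(u)A(u)z\ge c_A\bigg(\frac{z_1^2}{u_1}+\frac{z_2^2}{u_2}\bigg)\ge c_A|z|^2
  \quad\mbox{for }u\in D,\ z=(z_1,z_2)^\top\in\R^2.
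$$
\end{lemma}

\begin{proof}
Introduce the numbers
\begin{align*}
  p_1&=\alpha_{11}+\gamma_{22}-\beta_{12}, & p_2&=\alpha_{22}, &
  p_3&=\alpha_{11}+\beta_{11}, \\
  q_1&=\alpha_{11}, & q_2&=\alpha_{11}+\beta_{11}-\beta_{12}, &
  q_3&=\alpha_{22}+\gamma_{22}.
\end{align*}
Both rows have the same sum $\sigma$, and \eqref{1.c3} says precisely that
$p_1,p_2,q_1,q_2>0$ and $p_3,q_3\ge 0$. By \eqref{1.c2}, we have
$p_1=\alpha_{11}+\gamma_{11}$, $q_2=\alpha_{22}+\beta_{22}$, and
$q_3-p_1=\gamma_{21}$. Together with \eqref{1.c1} and $u_1+u_2+u_3=1$, this gives
$$
  A(u)=\begin{pmatrix}
  p_3u_1+p_1u_2+q_1u_3 & (p_3-q_2)u_1 \\
  (q_3-p_1)u_2 & q_2u_1+q_3u_2+p_2u_3
  \end{pmatrix}.
$$
Set $z_3=-z_1-z_2$ and read all indices modulo $3$. With $y_i=z_i/u_i$ and
$F_i=p_iu_{i+1}z_i-q_{i+1}u_iz_{i+1}$, we have
$$
  h''(u)z=\begin{pmatrix} y_1-y_3 \\ y_2-y_3 \end{pmatrix}, \quad
  A(u)z=\begin{pmatrix} F_1-F_3 \\ F_2-F_1 \end{pmatrix}.
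$$
The inner product of these two vectors is
\begin{equation}\label{2.form}
  z^\top h''(u)A(u)z=\sum_{i=1}^3F_i(y_i-y_{i+1})
  =\sum_{i=1}^3p_iP_i+\sum_{j=1}^3q_jQ_j,
\end{equation}
where
$$
  P_i=\frac{u_{i+1}}{u_i}z_i^2-z_iz_{i+1}, \quad
  Q_j=\frac{u_{j-1}}{u_j}z_j^2-z_jz_{j-1}.
$$
Since $\sum_ip_i=\sum_jq_j=\sigma>0$, equation \eqref{2.form} is the same as
\eqref{1.sos}. Finally, $u_1+u_2+u_3=1$ and $z_1+z_2+z_3=0$ yield
\begin{equation}\label{2.squares}
\begin{aligned}
  P_i+Q_i &= \frac{z_i^2}{u_i}, \qquad
  P_i+Q_{i+1}=\frac{(u_{i+1}z_i-u_iz_{i+1})^2}{u_iu_{i+1}}, \\
  P_i+Q_{i+2} &= u_{i+1}\bigg(\frac{z_i^2}{u_i}+\frac{z_{i+2}^2}{u_{i+2}}\bigg)
  +z_{i+1}^2.
\end{aligned}
\end{equation}
All nine terms in \eqref{1.sos} are therefore nonnegative. Keeping those with $i=j=1$
and $i=j=2$, we obtain the claim with $c_A=\min\{p_1q_1,p_2q_2\}/\sigma$.
\end{proof}

\subsection{Estimate of the reaction term}\label{sec.f}

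There is a constant $C_f\ge 0$ such that
\begin{equation}\label{2.f}
  f(u)\cdot h'(u)=\sum_{i=1}^2g_i(u)u_i\log u_i+\big(f_1(u)+f_2(u)\big)|\log u_3|
  \le C_f\quad\mbox{for }u\in D.
\end{equation}
Indeed, the sum over $i$ is bounded on $D$, while the last term is bounded where
$u_3\ge\delta$ and nonpositive where $u_3<\delta$.

\subsection{Solution of an approximate problem}\label{sec.gal}

As $H^1$ is compactly embedded in $L^2$, the operator $1-\Delta$ with Neumann boundary
conditions has eigenfunctions $e_k\in H^1$ that form an orthonormal basis of $L^2$.
Its eigenvalues satisfy $1\le\lambda_1\le\lambda_2\le\cdots\to\infty$, and
$\|v\|_{H^1}^2=\sum_k\lambda_k(v,e_k)^2$ for $v\in H^1$. Let $V_N$ be the span of
$e_1,\ldots,e_N$, let $\Pi_N$ be the $L^2$-orthogonal projection onto $V_N$, and set
$\eps_N=1/\lambda_N$. Then $\|\Pi_Nv\|_{H^1}\le\|v\|_{H^1}$ and $\Pi_Nv\to v$ in $H^1$
for $v\in H^1$, and
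\begin{equation}\label{2.spec}
  \|v-\Pi_Nv\|^2\le\eps_N\|v\|_{H^1}^2\quad\mbox{for }v\in H^1, \qquad
  \eps_N\|w\|_{H^1}^2\le\|w\|^2\quad\mbox{for }w\in V_N.
\end{equation}
From now on, the subscript $N$ labels approximations and not components. We look for
a function $w_N$ of time with values in $V_N$ such that
$$
  u_N:=\psi'(w_N), \quad v_N:=\Pi_Nu_N+\eps_Nw_N
$$
satisfy $v_N(0)=\Pi_Nu^0$ and
\begin{equation}\label{2.gal}
  (\pa_tv_N,\phi)+(A(u_N)\na u_N,\na\phi)=(f(u_N),\phi)\quad\mbox{for all }\phi\in V_N.
\end{equation}
By construction, $u_N$ takes values in $D$. Since $\psi''$ is bounded, the chain rule
gives $u_N(t)\in H^1$ and $\na u_N=\psi''(w_N)\na w_N$, that is,
$\na w_N=h''(u_N)\na u_N$.

\begin{lemma}\label{lem.gal}
The approximate problem has a solution $w_N\in C^1([0,\infty);V_N)$, and
\begin{equation}\label{2.est}
  \frac{\eps_N}{2}\|w_N(t)\|^2+c_A\int_0^t\|\na u_N\|^2ds\le(2\log 3+C_ft)|\Omega|
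  \quad\mbox{for }t\ge 0.
\end{equation}
\end{lemma}

\begin{proof}
{\em Step 1: initial value.} Because of $u^0\in\overline D$, we have
$u^0\cdot w\le\max\{0,w_1,w_2\}\le\psi(w)$ for $w\in\R^2$. Hence, the $C^1$ function
$$
  G(w)=\int_\Omega\big(\psi(w)-u^0\cdot w\big)dx+\frac{\eps_N}{2}\|w\|^2,
  \quad w\in V_N,
$$
satisfies $G(w)\ge\frac{\eps_N}{2}\|w\|^2$ and has a minimizer, which we take as
$w_N(0)$. The equation $G'(w_N(0))=0$ reads $v_N(0)=\Pi_Nu^0$, and
$\frac{\eps_N}{2}\|w_N(0)\|^2\le G(0)=|\Omega|\log 3$.

{\em Step 2: local solution.} The first term in \eqref{2.gal} equals
$(\psi''(w_N)\pa_tw_N+\eps_N\pa_tw_N,\phi)$, which is a positive definite bilinear form
in $\pa_tw_N,\phi\in V_N$. By dominated convergence, this form and the other two terms
depend continuously on $w_N\in V_N$. Thus, \eqref{2.gal} is an ordinary differential
equation for $w_N$ with a continuous vector field on $V_N$. Peano's theorem provides a
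$C^1$ solution on a maximal interval $[0,T_N)$, and $w_N$ is unbounded if $T_N<\infty$.

{\em Step 3: entropy estimate.} We choose $\phi=w_N=h'(u_N)$ in \eqref{2.gal} and apply
Lemma \ref{lem.HA} with $z=\pa u_N/\pa x_k$ $(k=1,\ldots,d)$ as well as \eqref{2.f}:
$$
  \frac{d}{dt}\bigg(\int_\Omega h(u_N)dx+\frac{\eps_N}{2}\|w_N\|^2\bigg)
  +c_A\|\na u_N\|^2\le C_f|\Omega|.
$$
Differentiation under the integral is allowed, since
$\pa_th(u_N)=w_N\cdot\psi''(w_N)\pa_tw_N$ is dominated, locally in time, by a multiple
of $\sum_{k\le N}|e_k|^2$. Integrating in time and using Step 1 and
$-\log 3\le h\le 0$, we arrive at \eqref{2.est} for $t<T_N$. This bound rules out
$T_N<\infty$.
\end{proof}

\subsection{Passage to the limit}\label{sec.lim}

We recall that the Hilbert space $W_T$ is embedded continuously in $C^0([0,T];L^2)$
and, by the Aubin--Lions lemma, compactly in $L^2(0,T;L^2)$
\cite[Chap.~III, Lemma 1.2 and Theorem 2.1]{Tem77}.

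Let $T>0$, and denote by $C$ constants that are independent of $N$. Estimate
\eqref{2.est} and $u_N\in D$ show that $(u_N)$ is bounded in $L^2(0,T;H^1)$ and that
$\eps_N^{1/2}\|w_N\|\le C$ on $[0,T]$. Then \eqref{2.spec} gives, on $[0,T]$,
\begin{equation}\label{2.uv}
  \|v_N\|_{H^1}\le\|u_N\|_{H^1}+C, \qquad
  \|u_N-v_N\|\le\eps_N^{1/2}\big(\|u_N\|_{H^1}+C\big).
\end{equation}
Since $\pa_tv_N\in V_N$, we infer from \eqref{2.gal} that, for all $\phi\in H^1$,
\begin{equation}\label{2.dt}
  (\pa_tv_N,\phi)=(f(u_N),\Pi_N\phi)-(A(u_N)\na u_N,\na\Pi_N\phi).
\end{equation}
The functions $A$ and $f$ are bounded on $\overline D$, so
$\|\pa_tv_N\|_{(H^1)'}\le C(1+\|\na u_N\|)$. Consequently, $(v_N)$ is bounded in $W_T$,
and $u_N-v_N\to 0$ in $L^2(0,T;L^2)$ by \eqref{2.uv}. Along a diagonal subsequence, we
find a function $u$ such that, for every $T>0$,
$$
  v_N\rightharpoonup u\ \mbox{ in }W_T, \qquad
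  u_N\rightharpoonup u\ \mbox{ in }L^2(0,T;H^1), \qquad
  u_N\to u\ \mbox{ a.e.\ in }\Omega\times(0,T).
$$
In particular, $u\in\overline D$ a.e., and since $u\in C^0([0,\infty);L^2)$, this holds
a.e.\ in $\Omega$ at every time. Moreover, $\Pi_Nu^0=v_N(0)\rightharpoonup u(0)$ in
$L^2$, which means that $u(0)=u^0$.

Let $\phi\in L^2(0,T;H^1)$. By dominated convergence, $\Pi_N\phi\to\phi$ in
$L^2(0,T;H^1)$, and
$$
  f(u_N)\to f(u), \quad A(u_N)^\top\na\Pi_N\phi\to A(u)^\top\na\phi
  \quad\mbox{strongly in }L^2(\Omega\times(0,T)).
$$
We integrate \eqref{2.dt} over $(0,T)$ and let $N\to\infty$. The result is
\eqref{1.weak}, and Theorem \ref{thm.ex} is proved. \qed

\begin{remark}\rm
The variant in \cite[Remark 7]{JuZa16} follows from the same identity. Keep
\eqref{1.c1}-\eqref{1.c2}, but replace \eqref{1.c3} by
$\alpha_{11}=\alpha_{22}=0$ and $\min\{\beta_{11},\gamma_{22}\}>\max\{\beta_{12},0\}$.
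Then $p_2=q_1=0$ and $p_1,p_3,q_2,q_3>0$. By \eqref{2.squares}, the terms
$(i,j)=(3,2)$ and $(i,j)=(1,3)$ in \eqref{1.sos} give
$$
  \sigma z^\top h''(u)A(u)z\ge p_3q_2z_1^2+p_1q_3z_2^2.
$$
Sections \ref{sec.gal} and \ref{sec.lim} use Lemma \ref{lem.HA} only through the lower
bound $c_A|z|^2$, so the conclusion of Theorem \ref{thm.ex} holds in this case too.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
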